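\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\length}{\lambda}
\newcommand{\dt}{\bullet}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stably phantom homology and regularity]
{An elementary proof that stably phantom homology forces regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\dt$ be a free resolution of the residue field of a Noetherian
local ring $R$ of prime characteristic. Aberbach and Li proved that if $R$
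is excellent and $G_\dt$ becomes stably phantom at one positive spot over
the equidimensional part of $R$, then $R$ is regular. We give a short
proof which uses no test elements, phantom resolutions or rigidity
theorems, and which does not need excellence. We also recover their
criteria for regularity in terms of the asymptotic length of
$H_i(F^e(G_\dt))$ and in terms of the absolute integral closure.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ is a $d$-dimensional Noetherian local ring of
prime characteristic $p$, and $(G_\dt,\partial)$ is a resolution of $k$ by
finitely generated free modules. All rings are commutative. We write
$q=p^e$, and we use $F^e$ for the $e$th Frobenius functor, $\length$ for
length and $\fd$ for flat dimension. The ring $R^{eq}$ is the quotient of
$R$ by the intersection of the $d$-dimensional primary components of
$(0)$. For a domain $R$, the absolute integral closure is denoted by
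$R^+$.

Li \cite{Li} considered the limits
\[
\mathfrak t_i(R)=\lim_{e\to\infty}\length\bigl(H_i(F^e(G_\dt))\bigr)/q^d
\]
and proved that the vanishing of $\mathfrak t_1(R)$ or $\mathfrak t_2(R)$
characterizes regularity. Aberbach \cite{Ab2}, following Schoutens
\cite{Sch}, proved the same for $\Tor_1^R(k,R^+)$ when $R$ is an excellent
domain. Aberbach and Li extended both results to every positive degree by
means of the following theorem \cite[Theorem 3.1]{AL}: \emph{if $R$ is
excellent and $G_\dt\otimes_RR^{eq}$ is stably phantom at one spot $i>0$,
then $R$ is regular.} Their proof uses a weak test element to carry the
hypothesis to all finitely generated modules and all higher spots. It then
appeals to the theory of finite phantom projective dimension \cite{Ab1}.

Later proofs treat the case where a Tor module is actually zero. Bhatt,
Iyengar and Ma \cite[Corollary 4.8]{BIM} showed that $R$ is regular if
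$\Tor_i^R(k,B)=0$ for some $i\ge d$ and some perfect $R$-algebra $B$ with
$\m B\ne B$. For excellent domains they allowed any $i>0$ when $B$ is
$R^+$ or the perfect closure \cite[Theorem 4.13]{BIM}. To do so they
combined the rigidity theorem of \cite{CIM} with weak proregularity of
parameters. Hayashi \cite[Theorem B(1)]{Ha} allowed any $i>0$ for general
perfect $B$, using a result of Gabber and Ramero on weak proregularity.
Asgharzadeh \cite[Section 6]{As} gave another argument for the perfect
closure.

Our main result, Theorem~\ref{main}, is the theorem of Aberbach and Li with
excellence removed and with $R\to R^{eq}$ replaced by any local
homomorphism of Noetherian local rings. The point is its proof, which never
extends the vanishing hypothesis to a second spot. A construction of Gabber
turns phantom homology into zero homology over a perfect algebra. Over that
algebra we exhibit one composite of connecting maps which is both injective
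and zero, and this gives $\Tor^R_{i+d}(k,k)=0$. Beyond the basic properties
of Tor, the proof quotes three textbook facts: the Artin--Rees lemma, the
existence of a discrete valuation ring dominating a Noetherian local
domain, and the regularity of a local ring whose residue field has finite
projective dimension.

The two main applications in \cite{AL} follow by the same method.

\vspace{2.5mm}

\noindent{\bf Corollary~\ref{lengths}.} If $R$ is not regular, then
$\mathfrak t_i(R)>0$ for every $i>0$.

\vspace{2.5mm}

\noindent{\bf Corollary~\ref{rplus}.} If $R$ is a domain which is not
regular, then $\Tor_i^R(k,R^+)\ne0$ for every $i>0$.

\section{Phantom homology and perfect algebras}

We first spell out the one notion that we need from tight closure theory
\cite{HH}. Let $S$ be a Noetherian ring of characteristic $p$ and let
$C_\dt$ be a complex of finitely generated free $S$-modules with chosen
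bases. The matrices of $F^e(C_\dt)$ are those of $C_\dt$ with every entry
raised to the $q$th power. Powers of vectors are also taken entrywise. The
complex $C_\dt$ is \emph{stably phantom at the $i$th spot} if, for each
$e\ge0$ and each $i$-cycle $z$ of $F^e(C_\dt)$, there is a $c\in S$, lying
in no minimal prime, such that $cz^{q'}$ is a boundary in
$F^{e+e'}(C_\dt)$ for all large $q'=p^{e'}$. Here $c$ may depend on $e$
and $z$.

A ring of characteristic $p$ is \emph{perfect} if its Frobenius map is
bijective. Products, localizations and reduced quotients of perfect rings
are perfect. The \emph{perfect closure} $S^\infty$ is the direct limit of
$S\to S\to\cdots$ along the Frobenius map. An element $s$ of the $e$th copy
of $S$ has image $s^{1/q}$ in $S^\infty$. If $S$ is an $R$-algebra, then
\begin{equation}\label{limit}
\Tor_i^R(k,S^\infty)=\varinjlim_e H_i\bigl(F^e(G_\dt\otimes_RS)\bigr),
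\end{equation}
since homology commutes with direct limits. Here $F^e$ is taken over $S$
and the transition maps are $[z]\mapsto[z^p]$. Multiplication by $s$ on the
$e$th term corresponds to multiplication by $s^{1/q}$ on the limit.

The first lemma is due to Aberbach and Hochster \cite[Theorem 3.1]{AH}. We
include the proof of Bhatt and Scholze \cite[Lemma 3.16]{BS}, as presented
in \cite[Lemma 3.2]{BIM}. We take from \cite{BIM} the idea of using it to
detect regularity.

\begin{lemma}\label{flatdim}
If $B$ is a perfect ring and $x_1,\dots,x_n\in B$, then
$\fd_B B/\sqrt{(x_1,\dots,x_n)}\le n$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $n>0$, put $x=x_1$ and
$J=\sqrt{xB}=\bigcup_q x^{1/q}B$. Consider the direct system
$B\to B\to\cdots$ whose $e$th map is multiplication by $x^{(p-1)/(pq)}$.
Sending $b$ in the $e$th copy to $bx^{1/q}$ maps the limit onto $J$. If
$bx^{1/q}=0$, then $(bx^{1/(pq)})^p=0$, so $bx^{1/(pq)}=0$ and $b$ maps to
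zero in the next copy. Thus $J$ is a direct limit of free modules, and
$\fd_BB/J\le1$. Since $B/J$ is perfect, the result follows by induction
from the inequality $\fd_BN\le\fd_{B/J}N+\fd_BB/J$ for $B/J$-modules $N$.
\end{proof}

The second lemma is a standard use of the Artin--Rees lemma.

\begin{lemma}\label{artinrees}
Let $M$ be an $R$-module of finite length and let $j>0$. There is an exact
sequence $0\to M'\to E\to M\to0$ of modules of finite length whose
connecting map $\Tor_j^R(M,k)\to\Tor_{j-1}^R(M',k)$ is injective.
\end{lemma}

\begin{proof}
Choose $a$ with $\m^aM=0$. By the Artin--Rees lemma there is a $b\ge a$
with $\m^bG_{j-1}\cap\partial G_j\subseteq\partial(\m^aG_j)$. If
$z\in G_j$ and $\partial z\in\m^bG_{j-1}$, it follows that
$z\in\m^aG_j+\partial G_{j+1}$. This says that the map
$\Tor_j^R(R/\m^b,k)\to\Tor_j^R(R/\m^a,k)$ is zero. Take a surjection
$E=(R/\m^b)^r\to M$ and let $M'$ be its kernel. The surjection factors
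through $(R/\m^a)^r$, so it induces zero on $\Tor_j^R(-,k)$. Hence the
connecting map is injective.
\end{proof}

The statement of the next proposition is the result of Hayashi mentioned in
the introduction. Our proof replaces rigidity and weak proregularity with a
short induction, in the spirit of Kelly's ghost lemma \cite{Ke}.

\begin{prop}\label{perfect}
Let $B$ be a perfect $R$-algebra with $\m B\ne B$. If $\Tor_i^R(k,B)=0$ for
some $i>0$, then $R$ is regular.
\end{prop}

\begin{proof}
By induction on length, $\Tor_i^R(M,B)=0$ for every $R$-module $M$ of
finite length. For such an $M$ and any flat $B$-module $L$ we therefore
have
\begin{equation}\label{vanish}
\Tor_i^R(M,L)\cong\Tor_i^R(M,B)\otimes_BL=0.
\end{equation}

Put $M_0=k$. For $s=1,\dots,d$, apply Lemma~\ref{artinrees} to $M_{s-1}$
with $j=i+d-s+1$ to get an exact sequence $0\to M_s\to E_s\to M_{s-1}\to0$.
Composing the connecting maps of the first $s$ sequences gives maps
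\[
\delta^s\colon\Tor_n^R(k,X)\longrightarrow\Tor_{n-s}^R(M_s,X),
\]
natural in the $R$-module $X$, where $\delta^0$ is the identity. By
construction, $\delta^d$ is injective on $\Tor_{i+d}^R(k,k)$.

\smallskip
\noindent\emph{Claim. If $0\le s\le d$ and $X$ is a $B$-module with
$\fd_BX\le s$, then $\delta^s$ is zero on $\Tor_{i+s}^R(k,X)$.}
\smallskip

For $s=0$ this follows from \eqref{vanish}. For $s>0$, take an exact
sequence $0\to X'\to L\to X\to0$ with $L$ free over $B$, so that
$\fd_BX'\le s-1$. Write $\gamma$ for its connecting maps, and let
$h\in\Tor_{i+s}^R(k,X)$. Connecting maps in the two variables of Tor
commute up to sign, so the claim for $X'$ gives
\[
\gamma(\delta^{s-1}h)=\pm\,\delta^{s-1}(\gamma h)=0.
\]
Hence $\delta^{s-1}h$ comes from $\Tor_{i+1}^R(M_{s-1},L)$. By naturality,
$\delta^sh$ comes from $\Tor_i^R(M_s,L)$, which is zero by \eqref{vanish}.
This proves the claim.

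Now let $N=B/\sqrt{\m B}$. Lemma~\ref{flatdim}, applied to a system of
parameters of $R$, gives $\fd_BN\le d$. So $\delta^d$ is zero on
$\Tor_{i+d}^R(k,N)$. As an $R$-module, $N$ is a nonzero direct sum of
copies of $k$. Thus $\delta^d$ is both zero and injective on
$\Tor_{i+d}^R(k,k)$, and this module vanishes. Hence $k$ has finite
projective dimension and $R$ is regular.
\end{proof}

We next weaken the vanishing hypothesis. Measuring tight closure by
elements of small value goes back to Hochster and Huneke \cite{HH2}, and
the terminology below follows \cite{RSS}.

\begin{defn}
A \emph{valuation} on a ring $T$ is a function $v\colon T\to[0,\infty]$
with $v(1)=0$, $v(0)=\infty$, $v(ab)=v(a)+v(b)$ and
$v(a+b)\ge\min\{v(a),v(b)\}$. A $T$-module is \emph{almost zero} with
respect to $v$ if each of its elements is killed by elements of $T$ of
arbitrarily small value.
\end{defn}

Nonzero elements may have value $\infty$. A valuation on $S$ extends to
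$S^\infty$ by $v(s^{1/q})=v(s)/q$.

The next proof uses Gabber's device of localizing a countable product; see
\cite[Section 6.5]{Do}. There one inverts sequences of smaller and smaller
powers of a fixed element. We invert all sequences whose values tend to
zero, and this is why no test element is needed.

\begin{prop}\label{almost}
Let $T$ be a perfect $R$-algebra with a valuation $v$ that is positive on
the image of $\m$. If $\Tor_i^R(k,T)$ is almost zero for some $i>0$, then
$R$ is regular.
\end{prop}

\begin{proof}
Let $P=\prod_{n\ge1}T$, and let $W\subseteq P$ be the multiplicative set of
sequences $(w_n)$ with $v(w_n)\to0$. Then $B=W^{-1}P$ is a perfect
$R$-algebra. Since $\m$ is finitely generated, $v$ has a positive lower
bound on $\m T$. So $W\cap\m P=\emptyset$, which means that $\m B\ne B$.

Each $G_j$ is free of finite rank, so
$G_\dt\otimes_RP=\prod_n(G_\dt\otimes_RT)$ and
\[
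\Tor_i^R(k,B)=W^{-1}\prod_{n\ge1}\Tor_i^R(k,T).
\]
Given $(h_n)$ in the product, choose $w_n\in T$ with $w_nh_n=0$ and
$v(w_n)<1/n$. Then $(w_n)$ lies in $W$ and kills $(h_n)$. Thus
$\Tor_i^R(k,B)=0$, and Proposition~\ref{perfect} applies.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $R\to S$ be a local homomorphism of Noetherian local rings of
characteristic $p$, for example $R\to R^{eq}$. Suppose that the complex of
$S$-modules $G_\dt\otimes_RS$ is stably phantom at one spot $i>0$. Then $R$
is regular.
\end{thm}

\begin{proof}
Let $\p$ be a minimal prime of $S$. The Noetherian local domain $S/\p$ is
either a field or dominated by a discrete valuation ring of its fraction
field \cite[Tag 00PH]{St}. Pull back to $S$ the trivial valuation in the
first case and the discrete valuation in the second. The resulting
valuation $v$ is finite outside $\p$ and positive on the maximal ideal of
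$S$. Extend it to $S^\infty$.

Let $h\in\Tor_i^R(k,S^\infty)$. By \eqref{limit}, $h$ is represented by a
cycle $z$ of some $F^e(G_\dt\otimes_RS)$. By hypothesis there is a
$c\notin\p$ such that $cz^{q'}$ is a boundary for all large $q'$. In the
limit this reads $c^{1/(qq')}h=0$, and $v(c^{1/(qq')})=v(c)/(qq')$ tends to
zero as $q'$ grows. So $\Tor_i^R(k,S^\infty)$ is almost zero, and $R$ is
regular by Proposition~\ref{almost}.
\end{proof}

In \cite{AL}, lengths are related to phantom homology through
\cite[Theorem 8.17]{HH}. With Proposition~\ref{almost} at hand, it is
enough to count monomials.

\begin{cor}\label{lengths}
If $R$ is not regular, then $\mathfrak t_i(R)>0$ for every $i>0$.
\end{cor}

\begin{proof}
Completion affects neither regularity, nor $d$, nor the lengths in
question. So assume that $R$ is complete, and fix a coefficient field
$k\subseteq R$. Choose a prime $\p$ with $\dim R/\p=d$ and a system of
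parameters $y_1,\dots,y_d$ of $R$. By Cohen's structure theorem, $R/\p$ is
a finite extension of the power series ring $k[[y_1,\dots,y_d]]$. The order
valuation of that ring extends to a real-valued valuation $v$ of the
fraction field of $R/\p$. It is nonnegative on $R/\p$ by integrality. It is
positive on $\m/\p$ because a power of $\m$ lies in $(y_1,\dots,y_d)$. Pull
$v$ back to $R$ and extend it to $R^\infty$.

By Proposition~\ref{almost}, there are an $h\in\Tor_i^R(k,R^\infty)$ and a
real number $\varepsilon>0$ such that no element of value less than
$\varepsilon$ kills $h$. For each large $e$, choose
$h_e\in H_i(F^e(G_\dt))$ representing $h$. If $f\in k[y_1,\dots,y_d]$ is
nonzero of degree less than $\varepsilon q$, then
$v(f^{1/q})<\varepsilon$. So $f^{1/q}h\ne0$, and hence $fh_e\ne0$. Thus
$f\mapsto fh_e$ embeds the $k$-vector space of polynomials of degree less
than $\varepsilon q$ in $H_i(F^e(G_\dt))$, and
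\[
\length\bigl(H_i(F^e(G_\dt))\bigr)\ge
\binom{\lceil\varepsilon q\rceil+d-1}{d}\ge\frac{\varepsilon^d}{d!}\,q^d.
\qedhere
\]
\end{proof}

\begin{cor}\label{rplus}
If $R$ is a domain which is not regular, then $\Tor_i^R(k,R^+)\ne0$ for
every $i>0$.
\end{cor}

\begin{proof}
The ring $R^+$ is perfect, and $\m R^+\ne R^+$ by lying over. Apply
Proposition~\ref{perfect}.
\end{proof}

The same proof works for $R^\infty$ in place of $R^+$, whether or not $R$
is a domain.

\begin{rmk}
The proof of Proposition~\ref{perfect} uses the characteristic only to
bound $\fd_BB/\sqrt{\m B}$, and any finite bound can take the place of $d$.
By \cite[Lemma 3.7]{BIM}, this flat dimension is also finite when $R$ is
any Noetherian local ring with $p\in\m$ and $B$ is a perfectoid
$R$-algebra. So the proposition holds in that setting too. Hence the
condition $i\ge\dim R$ in \cite[Corollary 4.8]{BIM}, whose necessity is
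left open there, can be replaced by $i>0$. For algebras over certain
perfectoid towers this is \cite[Theorem B(2)]{Ha}.
\end{rmk}

\end{document}
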